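\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Maximal projection constants from two-graphs\\ of subexponential order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
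\maketitle

\begin{abstract}
Let \(\Pi_n\) be the largest projection constant of an \(n\)-dimensional real Banach space. Basso expressed \(\Pi_n\) as a supremum of eigenvalue sums over two-graphs of all orders, and Kumar, Mohar, Mojallal and Pragada showed that weighted two-graphs of order \(2^n\binom{n+1}{2}\) suffice. We lower this exponential bound to \(n^5e^{\sqrt{n\log n}}\). In particular, \(\Pi_n\) is attained by a space whose unit ball has subexponentially many facets. We also prove that Basso's supremum is the limit of a non-increasing sequence of normalized eigenvalue sums. It follows that unweighted two-graphs of order \(d\) determine \(\Pi_n\) up to an error of at most \(n^{3/2}/d\). This estimate is optimal up to a constant factor when \(n\) is a power of four and \(d\) is at most a small multiple of \(n^2\).
\end{abstract}

\section{Introduction}

\paragraph{Overview}
The \textit{projection constant} \(\Pi(E)\) of a finite-dimensional real Banach space \(E\subset\ell_\infty\) is the infimum of the norms of the linear projections of \(\ell_\infty\) onto \(E\). Its maximum over all spaces of dimension \(n\) is denoted by \(\Pi_n\). Kadets and Snobar proved that \(\Pi_n\leq\sqrt n\), cf. \cite{KS71}. The sharper bound
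\begin{equation}\label{eq:DL}
\Pi_n\leq \frac{2}{n+1}\Big(1+\frac{n-1}{2}\sqrt{n+2}\Big)
\end{equation}
is due to Der\k{e}gowska and Lewandowska, cf. \cite{DL23}. It is an equality for \(n\in\{1,2,3,7,23\}\), and no other value of \(\Pi_n\) is known.

Basso, cf. \cite{Bas19}, described \(\Pi_n\) as a supremum over two-graphs of arbitrary order. To compute with this description, one has to know how large the order needs to be. The argument in \cite{Bas19} that a finite order suffices contained an error, and the problem was posed again as \cite[Question A]{Bas24}. Kumar, Mohar, Mojallal and Pragada, cf. \cite{KMMP26}, recently solved it: weighted two-graphs of order
\[2^n\binom{n+1}{2}\]
are enough. As far as we know, this is the best bound available. They ask whether \(O(n^2)\) vertices suffice. The numerical candidates for \(n\leq 16\) in \cite{STW26} are consistent with this.

In this article, we give the first subexponential bound, see Theorem \ref{thm:main}. We also show that the unweighted two-graphs of any one order enclose \(\Pi_n\) from both sides, see Theorem \ref{thm:monotone}. We do not settle the question from \cite{KMMP26}. We prove an approximate form of it, and we show that the exponent \(2\) could not be lowered, see Corollaries \ref{cor:quadratic} and \ref{cor:sharp}.

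\paragraph{Two-graphs}
A \textit{Seidel matrix} is a symmetric matrix with zero diagonal whose other entries are \(\pm1\). The following is one of several equivalent definitions of a two-graph, cf. \cite{Sei76}.

\begin{definition}
A \textit{two-graph} of order \(d\) is a set \(T\) of three-element subsets of \(\{1,\dots,d\}\) of the form
\[T=\big\{\{i,j,k\} : S_{ij}S_{jk}S_{ki}=-1\big\},\]
where \(S\) is a \(d\times d\) Seidel matrix. It is \textit{\(K_r\)-free} if there is no set of \(r\) vertices all of whose three-element subsets belong to \(T\).
\end{definition}

The matrix \(S\) is determined by \(T\) up to conjugation with a diagonal sign matrix. Hence its eigenvalues \(\lambda_1(T)\geq\dots\geq\lambda_d(T)\) depend only on \(T\). Let \(\mathcal D_d\) be the set of non-negative diagonal \(d\times d\)-matrices of trace one. For \(D\in\mathcal D_d\), the eigenvalues
\[\lambda_1(T,D)\geq\dots\geq\lambda_d(T,D)\quad\text{of}\quad \sqrt D\,(\Id_d+S)\sqrt D\]
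depend only on the \textit{weighted two-graph} \((T,D)\). For \(1\leq n\leq d\) we put
\[\Sigma(n,d):=\max\Big\{\sum_{k=1}^n\lambda_k(T) : T \text{ is a \(K_{n+2}\)-free two-graph of order } d\Big\}.\]
In this notation, Basso's formula \cite[Theorem 1.2]{Bas19} is
\begin{equation}\label{eq:basso}
\Pi_n=\sup_{d\geq n}\frac{n+\Sigma(n,d)}{d}.
\end{equation}

\paragraph{Main results}
Our main theorem bounds the order that is needed for the exact value of \(\Pi_n\). All logarithms are natural.

\begin{theorem}\label{thm:main}
Let \(n\geq1\) and \(d\geq n^5e^{\sqrt{n\log n}}\) be integers. Then
\[\Pi_n=\max\Big\{\sum_{k=1}^n\lambda_k(T,D) : T \text{ is a \(K_{n+2}\)-free two-graph of order } d,\ D\in\mathcal D_d\Big\}.\]
\end{theorem}

The proof is given in Section \ref{sec:main}. Its first step is the convexity argument of \cite{KMMP26}, which thins out any large family of vectors with pairwise non-negative inner products. In \cite{KMMP26} such families come from the \(2^n\) orthants. The new step is a Ramsey theorem, Proposition \ref{prop:ramsey}, which finds one among far fewer vectors.

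Our second theorem concerns the unweighted formula \eqref{eq:basso}. Each term in \eqref{eq:basso} is a lower bound for \(\Pi_n\). With a different normalization, the same eigenvalue sums become upper bounds.

\begin{theorem}\label{thm:monotone}
Let \(n\geq1\) be an integer. The sequence \(\Sigma(n,d)/(d-n)\), \(d>n\), is non-increasing and
\[\Pi_n=\inf_{d>n}\frac{\Sigma(n,d)}{d-n}.\]
Consequently, for all \(d\geq n\),
\begin{equation}\label{eq:rate}
0\leq\Pi_n-\frac{n+\Sigma(n,d)}{d}\leq\frac{n(\Pi_n-1)}{d}\leq\frac{n^{3/2}}{d}.
\end{equation}
\end{theorem}

We prove Theorem \ref{thm:monotone} in Section \ref{sec:monotone}.

\paragraph{Relative projection constants}
For \(1\leq n\leq d\), let \(\Pi(n,d)\) be the largest projection constant of an \(n\)-dimensional subspace of \(\ell_\infty^d\). It is well known that \(\Pi(n,d)\) is non-decreasing in \(d\) and converges to \(\Pi_n\). We write
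\[N_n:=\min\{d\geq n : \Pi(n,d)=\Pi_n\}.\]
Theorem \ref{thm:main} is equivalent to the inequality
\begin{equation}\label{eq:Nn}
N_n\leq n^5e^{\sqrt{n\log n}}.
\end{equation}
Thus \(\Pi_n\) is attained by a polyhedral space whose unit ball has at most \(2n^5e^{\sqrt{n\log n}}\) facets.

The question from \cite{KMMP26} is whether \(N_n=O(n^2)\). By Theorem \ref{thm:monotone}, quadratically many vertices determine the gap between \(\Pi_n\) and the Kadets--Snobar bound up to any prescribed relative error.

\begin{corollary}\label{cor:quadratic}
For all integers \(2\leq n\leq d\),
\[\Pi_n-\Pi(n,d)\leq\Pi_n-\frac{n+\Sigma(n,d)}{d}\leq\frac{6n^2}{d}\big(\sqrt n-\Pi_n\big).\]
\end{corollary}

In the other direction, known constructions show that \eqref{eq:rate} has the right order, even if weights are allowed, and that \(N_n\) is at least quadratic for infinitely many \(n\).

\begin{corollary}\label{cor:sharp}
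Let \(n=4^k\) with \(k\geq1\), and set \(d_0:=\frac14(n+2)(n-\sqrt n)\). Then \(N_n\geq d_0\), and
\[\frac{n^{3/2}}{16\,d}\leq\Pi_n-\Pi(n,d)\leq\frac{n^{3/2}}{d}\qquad\text{for all } n\leq d\leq \frac{d_0}{2}.\]
\end{corollary}

Finally, \cite[Corollary 1.3]{Bas19} states that \(\Pi(d-n,d)\) tends to \(1+\Pi_n\) as \(d\to\infty\). We find that the error is exactly of order \(1/d\).

\begin{corollary}\label{cor:codim}
If \(n\geq1\) and \(d>n\) are integers with \(d\geq4\sqrt n\), then
\[\frac{2\Pi_n^2}{d}\leq 1+\Pi_n-\Pi(d-n,d)\leq\frac{n(1+\Pi_n)}{d}.\]
\end{corollary}

The three corollaries are proved in Section \ref{sec:appl}. There we also explain why our method does not give a polynomial bound for \(N_n\).

\section{A subexponential formula for \(\Pi_n\)}\label{sec:main}

\paragraph{The formula of Chalmers and Lewicki}
Let \(\mathcal P(n,d)\) be the set of \(d\times d\) orthogonal projection matrices of rank \(n\). These are the Gram matrices of the families \(u_1,\dots,u_d\in\R^n\) with \(\sum_i u_iu_i^t=\Id_n\). We write \(|\cdot|\) for the Euclidean norm. Our starting point is the following result, see \cite[Theorem 2.3]{CL10} and \cite[Theorem 1]{FS17}.

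\begin{theorem}[Chalmers--Lewicki]\label{thm:CL}
For all integers \(1\leq n\leq d\),
\begin{align*}
\Pi(n,d)&=\max\Big\{\sum_{k=1}^n\lambda_k(T,D) : T\text{ is a two-graph of order }d,\ D\in\mathcal D_d\Big\}\\
&=\max\Big\{\sum_{i,j=1}^d t_it_j|P_{ij}| : P\in\mathcal P(n,d),\ t\in[0,\infty)^d,\ |t|=1\Big\}.
\end{align*}
\end{theorem}

We also use Ky Fan's principle: the sum of the \(n\) largest eigenvalues of a symmetric \(d\times d\)-matrix \(M\) is the maximum of \(\tr(MP)\) over \(P\in\mathcal P(n,d)\). The next lemma is a form of the observation in \cite{Bas19} that only \(K_{n+2}\)-free two-graphs matter.

\begin{lemma}\label{lem:signs}
For every \(P\in\mathcal P(n,d)\) there is a Seidel matrix \(S\) whose two-graph is \(K_{n+2}\)-free and which satisfies \(S_{ij}P_{ij}=|P_{ij}|\) for all \(i\neq j\).
\end{lemma}

\begin{proof}
Write \(P_{ij}=\ip{u_i}{u_j}\) with \(u_i\in\R^n\). A small generic perturbation of the \(u_i\) gives vectors \(v_i\in\R^n\) such that every \(\ip{v_i}{v_j}\) is non-zero and has the sign of \(P_{ij}\) whenever \(P_{ij}\neq0\). Put \(S_{ij}:=\sgn\ip{v_i}{v_j}\) for \(i\neq j\).

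Suppose that all triples from \(\{1,\dots,n+2\}\), say, belong to the two-graph of \(S\). After replacing some \(v_j\) by \(-v_j\), we have \(\ip{v_1}{v_j}<0\) for \(2\leq j\leq n+2\). The triples \(\{1,i,j\}\) then show that \(v_1,\dots,v_{n+2}\) have pairwise negative inner products. This is impossible in \(\R^n\).
\end{proof}

\paragraph{Thinning of configurations}
A \textit{configuration} of size \(N\) in \(\R^n\) consists of numbers \(w_1,\dots,w_N>0\) and vectors \(x_1,\dots,x_N\in\R^n\) such that
\begin{equation}\label{eq:config}
\sum_{i=1}^Nw_i=1\qquad\text{and}\qquad\sum_{i=1}^Nw_i\,x_ix_i^t=\Id_n.
\end{equation}
Necessarily \(N\geq n\). The \textit{energy} of the configuration is \(w^tBw\), where
\[B_{ij}:=|\ip{x_i}{x_j}|.\]
In Theorem \ref{thm:CL}, substitute \(t_i=\sqrt{w_i}\) and \(u_i=\sqrt{w_i}\,x_i\). Since the vectors \(t\) with positive entries are dense, \(\Pi(n,N)\) is the supremum of the energies of the configurations of size \(N\). Therefore, \(\Pi_n\) is the supremum of the energies of all configurations in \(\R^n\).

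From now on, we abbreviate
\[m:=\binom{n+1}{2}+1.\]
We call a family \((x_i)_{i\in I}\) \textit{aligned} if there are signs \(\varepsilon_i\in\{\pm1\}\) such that \(\ip{\varepsilon_ix_i}{\varepsilon_jx_j}\geq0\) for all \(i,j\in I\).

The following lemma is a variant of the cloning argument of \cite{KMMP26}, which in turn follows \cite{KLMPT26}.

\begin{lemma}\label{lem:thin}
For every configuration in \(\R^n\) there is a configuration with at least the same energy whose matrix \(B\) has at most \(m\) non-negative eigenvalues. In particular, the latter configuration has no aligned subfamily with \(m+1\) members.
\end{lemma}

\begin{proof}
Among the configurations whose energy is at least the given one, choose one of the smallest size \(N\). Suppose that its matrix \(B\) has \(m+1\) non-negative eigenvalues. Then \(f^tBf\geq0\) on some \((m+1)\)-dimensional subspace of \(\R^N\). The equations
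\[\sum_if_i=0,\qquad\sum_if_i\,x_ix_i^t=0\]
amount to \(m\) linear conditions, so they have a solution \(f\neq0\) in this subspace.

The vector \(w+\tau f\) satisfies \eqref{eq:config} for all \(\tau\in\R\). Because \(f\) has entries of both signs, the set of \(\tau\) for which \(w+\tau f\) is non-negative is a compact interval containing \(0\). The function \(\tau\mapsto(w+\tau f)^tB(w+\tau f)\) is convex, so at one of the two endpoints its value is at least \(w^tBw\). At this endpoint some weight vanishes. Discarding the indices of weight zero, we obtain a smaller configuration, which is a contradiction.

If \((x_i)_{i\in I}\) is aligned, then the principal submatrix \((B_{ij})_{i,j\in I}\) is the Gram matrix of the vectors \(\varepsilon_ix_i\). By interlacing, \(B\) has at least \(|I|\) non-negative eigenvalues. Hence \(|I|\leq m\).
\end{proof}

\paragraph{Random caps}
We look for aligned families inside a random spherical cap. This device was used by Karger, Motwani and Sudan to find independent sets, cf. \cite{KMS98}, and a similar square root appears in Lovett's bound for the log-rank problem, cf. \cite{Lov16}. In our situation, the gain comes from the fluctuation of the radius of the cap.

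Let \(n\geq2\), let \(\sigma\) be the uniform probability measure on the unit sphere \(S^{n-1}\), and let \(g\) be a standard Gaussian vector in \(\R^n\). For \(s>0\) we set
\[C:=\{x\in S^{n-1} : \ip{g}{x}\geq s\},\qquad \Psi(s):=\frac1{\sqrt{2\pi}}\int_s^\infty e^{-u^2/2}\,du,\qquad q:=\Psi(s).\]
Every unit vector lies in \(C\) with probability \(q\).

\begin{lemma}\label{lem:cap}
Put \(b:=n-1+2s^2\).
\begin{enumerate}
\item If \(x,y\in S^{n-1}\) and \(\ip xy\leq0\), then \(\Prob(x,y\in C)\leq q^2\).
\item We have
\[\E\big[\sigma(C)^2\big]\geq\frac{q^2}{2}\sqrt{\frac{n-1}{b}}\,\exp\Big(\frac{s^4}{2b}\Big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(x,y\in S^{n-1}\) and \(c:=\ip xy\). There are independent standard normal variables \(\xi,\eta\) with
\[\ip gx=\xi,\qquad\ip gy=c\,\xi+\sqrt{1-c^2}\,\eta.\]
If \(c\leq0\) and \(x,y\in C\), then \(\xi\geq s\) and \(\eta\geq s\). This proves the first item.

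Next, let \(c=\tanh z\) with \(z\geq0\). Then \(\sqrt{1-c^2}\,e^{-z}=1-c\), so the inequalities \(\xi\geq s\) and \(\eta\geq e^{-z}s\) imply \(x,y\in C\). The function
\[u\mapsto e^{u^2/2}\,\Psi(u)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-uv-v^2/2}\,dv\]
is decreasing. Therefore,
\begin{equation}\label{eq:pair}
\Prob(x,y\in C)\geq q\,\Psi(e^{-z}s)\geq q^2h(z),\qquad\text{where } h(z):=\exp\Big(\frac{s^2}{2}\big(1-e^{-2z}\big)\Big).
\end{equation}

Now let \(x\) and \(y\) be independent with law \(\sigma\), and define \(Z\) by \(\ip xy=\tanh Z\). The density of \(\ip xy\) is proportional to \((1-c^2)^{(n-3)/2}\), so the density of \(Z\) is proportional to \((\cosh z)^{-(n-1)}\). By Fubini's theorem, \eqref{eq:pair} and the symmetry of \(Z\),
\[\E\big[\sigma(C)^2\big]\geq\frac{q^2}{2}\,\E\,h(|Z|).\]
Let \(Z'\) be a centred normal variable of variance \(1/(n-1)\). The density of \(|Z|\) with respect to the law of \(|Z'|\) is proportional to \((e^{z^2/2}/\cosh z)^{n-1}\). This function is increasing on \([0,\infty)\), since \(\tanh z\leq z\). The function \(h\) is increasing too, so Chebyshev's integral inequality gives \(\E\,h(|Z|)\geq\E\,h(|Z'|)\). Using \(1-e^{-2z}\geq2z-2z^2\), we arrive at
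\[\E\big[\sigma(C)^2\big]\geq q^2\sqrt{\frac{n-1}{2\pi}}\int_0^\infty e^{s^2z-bz^2/2}\,dz.\]
The part of the integral over \([s^2/b,\infty)\) equals \(\frac12\sqrt{2\pi/b}\;e^{s^4/(2b)}\), and the second item follows.
\end{proof}

\begin{proposition}\label{prop:ramsey}
Let \(n\geq2\). If \(x_1,\dots,x_N\in\R^n\) has no aligned subfamily with \(m+1\) members, then
\[N\leq n^5e^{\sqrt{n\log n}}.\]
\end{proposition}

\begin{proof}
Rescaling a vector, or replacing a zero vector by a unit vector, creates no new aligned subfamilies. So we may assume that \(x_i\in S^{n-1}\) for all \(i\).

First, let \(n\leq24\). Up to sign, each \(x_i\) lies in one of \(2^{n-1}\) closed orthants, and vectors in the same orthant are aligned. Hence \(N\leq2^{n-1}m\leq2^{n-1}n^2\). The function
\[n\mapsto3\log n+\sqrt{n\log n}-(n-1)\log2\]
is concave on \([2,24]\) and positive at both endpoints. This gives the assertion.

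For the rest of the proof, let \(n\geq25\). We put
\[r:=\sqrt{\frac{\log n}{n}},\qquad\beta:=1+4r+16r^2,\qquad s^2:=2\sqrt{n\log n}+8\log n=2nr(1+4r).\]
Then \(\log n>3.2\) and \(5/n\leq r\leq0.36\), so that \(\beta<5\) and \(1\leq s^2\leq2n\). Moreover, \(b=n-1+2s^2\leq n\beta\) and \((1+4r)^2=\beta+4r\). Consequently,
\[\frac{s^4}{2b}\geq\frac{2(\beta+4r)\log n}{\beta}\geq2\log n+5r
\qquad\text{and}\qquad
\sqrt{\frac{n-1}{b}}\geq\frac{1-1/n}{1+4r}\geq\Big(1-\frac1n\Big)e^{-4r}.\]
Lemma \ref{lem:cap} now yields
\begin{equation}\label{eq:gain}
\frac{\E[\sigma(C)^2]}{q^2}\geq\frac{n^2}{2}\Big(1-\frac1n\Big)e^{r}\geq\frac{(n-1)(n+5)}{2}\geq m.
\end{equation}

Consider the graph on \(\{1,\dots,N\}\times\{\pm1\}\) in which \((i,\varepsilon)\) and \((j,\varepsilon')\) are adjacent if \(\ip{\varepsilon x_i}{\varepsilon'x_j}<0\). An independent set contains at most one of \((i,1)\) and \((i,-1)\) for each \(i\), and it gives an aligned subfamily. So it has at most \(m\) elements. For each pair \((i,j)\), at most two of the four choices of signs give adjacent vertices. Hence there are at most \(2N^2\) ordered pairs of adjacent vertices.

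Let \(X\) be the number of vertices \((i,\varepsilon)\) with \(\varepsilon x_i\in C\), and let \(Y\) be the number of edges between these vertices. By Tur\'an's theorem, a graph with \(X\geq1\) vertices and \(Y\) edges has an independent set of size at least \(X^2/(X+2Y)\). Thus, in all cases,
\begin{equation}\label{eq:turan}
X^2\leq m(X+2Y).
\end{equation}
We have \(\E X=2Nq\), and the first item of Lemma \ref{lem:cap} gives \(\E[2Y]\leq2N^2q^2\).

The number \(\sigma(C)\) is a function of \(|g|\). By rotation invariance, it is the conditional probability, given \(|g|\), that a fixed unit vector lies in \(C\). Hence the conditional expectation of \(X\) given \(|g|\) is \(2N\sigma(C)\). By Jensen's inequality and \eqref{eq:gain},
\[\E X^2\geq4N^2\,\E\big[\sigma(C)^2\big]\geq4mN^2q^2.\]
Taking expectations in \eqref{eq:turan}, we get \(4N^2q^2\leq2Nq+2N^2q^2\), that is, \(N\leq1/q\). The standard lower bound for the Gaussian tail then shows that
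\[N\leq\sqrt{2\pi}\Big(s+\frac1s\Big)e^{s^2/2}\leq\sqrt{2\pi(2n+3)}\;n^4e^{\sqrt{n\log n}}\leq n^5e^{\sqrt{n\log n}}.\qedhere\]
\end{proof}

\paragraph{Proof of the main result}
It remains to combine the two steps.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that \(\Pi_n=\Pi(n,d)\). For \(n=1\) both sides equal one, so let \(n\geq2\). By Lemma \ref{lem:thin} and Proposition \ref{prop:ramsey}, the energy of any configuration in \(\R^n\) is at most the energy of a configuration of size \(N\leq n^5e^{\sqrt{n\log n}}\). It is therefore at most \(\Pi(n,N)\). Taking the supremum over all configurations, we obtain \eqref{eq:Nn}, and so \(\Pi_n=\Pi(n,d)\).

By Theorem \ref{thm:CL}, no weighted two-graph of order \(d\) has an eigenvalue sum larger than \(\Pi(n,d)\). Let \((P,t)\) attain the second maximum in Theorem \ref{thm:CL}. Choose \(S\) as in Lemma \ref{lem:signs}, let \(T\) be its two-graph, and let \(D\) have the diagonal entries \(t_i^2\). Then \(T\) is \(K_{n+2}\)-free, and Ky Fan's principle gives
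\[\sum_{k=1}^n\lambda_k(T,D)\geq\tr\big(\sqrt D\,(\Id_d+S)\sqrt D\,P\big)=\sum_{i,j}t_it_j|P_{ij}|=\Pi(n,d).\qedhere\]
\end{proof}

\section{Approximation of \(\Pi_n\) from above}\label{sec:monotone}

\paragraph{Deletion of vertices}
For every Seidel matrix \(S\) and every \(P\in\mathcal P(n,d)\) we have \(\tr(SP)\leq\sum_{i\neq j}|P_{ij}|\). Together with Ky Fan's principle and Lemma \ref{lem:signs}, this shows that
\begin{equation}\label{eq:Sigma}
\Sigma(n,d)=\max_{P\in\mathcal P(n,d)}\ \sum_{i\neq j}|P_{ij}|.
\end{equation}
We compare the orders \(d\) and \(d-1\) by averaging over a deleted vertex, as Katona, Nemetz and Simonovits did for Tur\'an densities, cf. \cite{KNS64}. The vertex \(k\) is given the weight \(1-P_{kk}\). These are the weights used by Derezi\'nski and Warmuth in reverse iterative volume sampling, cf. \cite{DW18}.

\begin{lemma}\label{lem:delete}
If \(n\geq1\) and \(d\geq n+2\), then
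\[(d-n-1)\,\Sigma(n,d)\leq(d-n)\,\Sigma(n,d-1).\]
\end{lemma}

\begin{proof}
Let \(P\) attain the maximum in \eqref{eq:Sigma}, and write \(P_{ij}=\ip{u_i}{u_j}\) with \(\sum_iu_iu_i^t=\Id_n\). For each \(k\), define a matrix \(M^{k}\) of order \(d-1\) by
\[M^{k}_{ij}:=(1-P_{kk})P_{ij}+P_{ik}P_{kj},\qquad i,j\neq k.\]
If \(P_{kk}=1\), then \(P_{ik}=0\) for all \(i\neq k\), and so \(M^k=0\). If \(P_{kk}<1\), then the matrix \(R:=\sum_{i\neq k}u_iu_i^t=\Id_n-u_ku_k^t\) is positive definite, with
\[R^{-1}=\Id_n+\frac{u_ku_k^t}{1-P_{kk}}.\]
Hence \(M^k/(1-P_{kk})\) is the Gram matrix of the vectors \(R^{-1/2}u_i\), \(i\neq k\), and it belongs to \(\mathcal P(n,d-1)\). In both cases,
\begin{equation}\label{eq:Mk}
\sum_{\substack{i\neq j\\ i,j\neq k}}|M^k_{ij}|\leq(1-P_{kk})\,\Sigma(n,d-1).
\end{equation}
For \(i\neq j\), the identities \(\tr P=n\) and \(P^2=P\) give
\[\sum_{k\neq i,j}M^k_{ij}=(d-2-n+P_{ii}+P_{jj})P_{ij}+(1-P_{ii}-P_{jj})P_{ij}=(d-n-1)P_{ij}.\]
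We take absolute values, sum over all \(i\neq j\) and apply \eqref{eq:Mk}. Since \(\sum_k(1-P_{kk})=d-n\), the lemma follows.
\end{proof}

\paragraph{Identification of the limit}
To find the limit, we use the blow-up construction from \cite{Bas19}.

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
By Lemma \ref{lem:delete}, the non-negative sequence \(\Sigma(n,d)/(d-n)\) is non-increasing. Let \(\ell\) be its limit. Then \((n+\Sigma(n,d))/d\) converges to \(\ell\) as well. Theorem \ref{thm:CL} with \(t_i=1/\sqrt d\) and \eqref{eq:Sigma} give
\begin{equation}\label{eq:uniform}
\frac{n+\Sigma(n,d)}{d}\leq\Pi(n,d)\leq\Pi_n,
\end{equation}
so \(\ell\leq\Pi_n\).

Conversely, let \(P\in\mathcal P(n,d)\) be the Gram matrix of \(u_1,\dots,u_d\in\R^n\). Suppose that \(t_i=\sqrt{k_i/K}\), where the \(k_i\) are positive integers with sum \(K\). Replace each \(u_i\) by \(k_i\) copies of \(u_i/\sqrt{k_i}\). The new Gram matrix \(P'\) belongs to \(\mathcal P(n,K)\), and
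\[\sum_{i,j}t_it_j|P_{ij}|=\frac1K\sum_{i,j}|P'_{ij}|\leq\frac{n+\Sigma(n,K)}{K}.\]
We may multiply \(K\) and all \(k_i\) by the same large integer, so the left-hand side is at most \(\ell\). Such vectors \(t\) are dense among the non-negative unit vectors. By Theorem \ref{thm:CL}, \(\Pi(n,d)\leq\ell\) for all \(d\), and hence \(\ell=\Pi_n\).

In particular, \(\Sigma(n,d)\geq(d-n)\Pi_n\) for all \(d\geq n\), the case \(d=n\) being trivial. Together with \eqref{eq:uniform} and \(\Pi_n\leq\sqrt n\), this proves \eqref{eq:rate}.
\end{proof}

\section{Applications and limits of the method}\label{sec:appl}

\paragraph{Two-graphs of quadratic order}
K\"onig, Lewis and Lin, cf. \cite{KLL83}, proved that \(\Pi(n,d)\leq\delta(n,d)\) for all \(1\leq n\leq d\), where
\[\delta(n,d):=\frac nd+\sqrt{n\Big(1-\frac1d\Big)\Big(1-\frac nd\Big)}.\]
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:KLL}
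\delta(n,d)\leq\sqrt n-\frac{\sqrt n\,(\sqrt n-1)^2}{2d}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:quadratic}]
The first inequality is \eqref{eq:uniform}. The right-hand side of \eqref{eq:DL} equals \(\delta\big(n,\binom{n+1}{2}\big)\), so \eqref{eq:KLL} gives
\[\sqrt n-\Pi_n\geq\frac{\sqrt n\,(\sqrt n-1)^2}{n(n+1)}.\]
Therefore,
\[\frac{n(\Pi_n-1)}{d}\leq\frac{n(\sqrt n-1)}{d}\leq\frac{n^2}{d}\cdot\frac{n+1}{n-\sqrt n}\,\big(\sqrt n-\Pi_n\big).\]
As \(n+1\leq6(n-\sqrt n)\) for \(n\geq2\), the claim follows from \eqref{eq:rate}.
\end{proof}

If \(n=4^k\), then \(\R^n\) has \(n/2+1\) orthonormal bases such that any two vectors from different bases have inner product \(\pm1/\sqrt n\), cf. \cite{CCKS97}. The use of such line systems to bound \(\Pi_n\) from below goes back to K\"onig and Tomczak-Jaegermann, cf. \cite{KT90}.

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
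Multiply the \(N=n(n+2)/2\) vectors of these bases by \(\sqrt n\) and give them equal weights. The energy of the resulting configuration yields
\[\Pi_n\geq\frac nN\Big(1+\frac{N-n}{\sqrt n}\Big)=\sqrt n-\frac{2(\sqrt n-1)}{n+2}=\sqrt n-\frac{\sqrt n\,(\sqrt n-1)^2}{2d_0}.\]
Combining this with \eqref{eq:KLL}, we get
\[\Pi_n-\Pi(n,d)\geq\frac{\sqrt n\,(\sqrt n-1)^2}{2}\Big(\frac1d-\frac1{d_0}\Big).\]
The right-hand side is positive for \(d<d_0\), so \(N_n\geq d_0\). For \(d\leq d_0/2\) it is at least \(n^{3/2}/(16d)\), because \(\sqrt n-1\geq\sqrt n/2\). The upper bound follows from \eqref{eq:rate} and \eqref{eq:uniform}.
\end{proof}

\paragraph{Subspaces of codimension \(n\)}
Here we use that \(P\mapsto\Id_d-P\) is a bijection from \(\mathcal P(n,d)\) onto \(\mathcal P(d-n,d)\).

\begin{proof}[Proof of Corollary \ref{cor:codim}]
By \eqref{eq:Sigma}, we have \(\Sigma(d-n,d)=\Sigma(n,d)\). Hence \eqref{eq:uniform} and Theorem \ref{thm:monotone} give
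\[\Pi(d-n,d)\geq\frac{d-n+\Sigma(n,d)}{d}\geq\Big(1-\frac nd\Big)(1+\Pi_n),\]
which is the second inequality.

For the first one, choose \(t\) and \(P\in\mathcal P(n,d)\) such that \((\Id_d-P,t)\) attains \(\Pi(d-n,d)\) in Theorem \ref{thm:CL}. Put \(a:=\sum_{i,j}t_it_j|P_{ij}|\). Then \(a\leq\Pi_n\) and
\[\Pi(d-n,d)=1+a-2\sum_it_i^2P_{ii}.\]
Since \(\sum_jP_{ij}^2=P_{ii}\), two applications of the Cauchy--Schwarz inequality show that
\[a^2\leq\Big(\sum_it_i\sqrt{P_{ii}}\Big)^2\leq d\sum_it_i^2P_{ii}.\]
Thus \(\Pi(d-n,d)\leq1+a-2a^2/d\). This expression is increasing in \(a\) on \([0,d/4]\), and \(\Pi_n\leq\sqrt n\leq d/4\). So we may replace \(a\) by \(\Pi_n\).
\end{proof}

\paragraph{The square root in the exponent}
Proposition \ref{prop:ramsey} is optimal up to a factor of order \(\sqrt{\log n}\) in the exponent. Since \(2n\leq m+1\), this is a consequence of the following result.

\begin{proposition}\label{prop:barrier}
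For all sufficiently large \(n\), there is a family of at least \(e^{\sqrt n/200}\) vectors in \(\R^n\) that has no aligned subfamily with \(2n\) members.
\end{proposition}

\begin{proof}
We use two standard facts, cf. \cite{DS01}. An \(L\)-Lipschitz function of a standard Gaussian vector exceeds its mean by \(u>0\) with probability at most \(e^{-u^2/(2L^2)}\). The expected operator norm of a standard Gaussian \(n\times n\)-matrix is at most \(2\sqrt n\).

Let \(g_1,\dots,g_{2n}\) be independent standard Gaussian vectors in \(\R^n\), and let \(G\) be the matrix with rows \(g_1,\dots,g_n\). The function \(\sum_{i\leq n}|g_i|\) is \(\sqrt n\)-Lipschitz, and its mean is at least \(\frac34n^{3/2}\). Hence, for \(n\geq256\), the inequalities
\[\|G\|\leq n^{3/4},\qquad\sum_{i\leq n}|g_i|\geq\tfrac12n^{3/2}\]
hold outside an event of probability at most \(e^{-n^{3/2}/8}+e^{-n^2/32}\).

Fix a matrix \(G\) that satisfies them. The function
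\[F(y):=\sum_{i\leq n}\max\{-\ip{g_i}{y},0\}\]
is \(n^{5/4}\)-Lipschitz, and its Gaussian mean is at least \(n^{3/2}/\sqrt{8\pi}\). So the conditionally independent events \(F(g_j)=0\), for \(n<j\leq2n\), each have probability at most \(e^{-\sqrt n/(16\pi)}\). Altogether, \(g_1,\dots,g_{2n}\) have pairwise non-negative inner products with probability at most \(3e^{-n^{3/2}/51}\).

Now take \(N=\lceil e^{\sqrt n/200}\rceil\) independent standard Gaussian vectors. There are at most \((2N)^{2n}\leq16^ne^{n^{3/2}/100}\) ways to choose \(2n\) of them with signs. By the union bound, the probability that some \(2n\) of them are aligned tends to zero.
\end{proof}

\begin{remark}
Whether \(N_n\) is polynomially bounded remains open, and Proposition \ref{prop:barrier} shows that aligned families alone cannot decide this. However, Lemma \ref{lem:thin} gives more than we have used, since it bounds the number of non-negative eigenvalues of the whole matrix \(B\). A positive answer to the following question would therefore imply \(N_n\leq n^{O(1)}\).
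\end{remark}

\begin{question}
Is there a polynomial \(p\) such that \(N\leq p(n,k)\) whenever \(x_1,\dots,x_N\in\R^n\) and the matrix \(\big(|\ip{x_i}{x_j}|\big)_{i,j}\) has at most \(k\) non-negative eigenvalues?
\end{question}

\end{document}
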